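# No Logs Left to Jump: The Fréchet Distance of Packed Curves in $O(cn/\sqrt{\varepsilon})$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We $(1+\varepsilon)$-approximate the strong and weak Fréchet distances, discrete or continuous, between two $c$-packed curves in deterministic $O(cn/\sqrt\varepsilon)$ time. This improves all four bounds of Blank, Driemel, Har-Peled and Richter: by a factor of $1/\sqrt\varepsilon$ for the weak variants, and by the remaining logarithmic factors for the strong ones. If one curve has only $m\le n$ vertices, the time is $O(c\sqrt{nm/\varepsilon}+cn\log(2n/m))$. For the strong variants we also obtain linear time, $O(cn/\varepsilon)$, when just one curve is packed. Under the Orthogonal Vectors hypothesis, neither exponent of $\varepsilon$ can be improved in general dimension, and the result for one packed curve does not extend to the weak continuous distance.

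## 1. Introduction

The Fréchet distance is the shortest leash that lets a person and a dog traverse two given curves. Alt and Godau [AG95] computed it for polygonal curves in near-quadratic time, and faster algorithms usually restrict the input. Driemel, Har-Peled and Wenk [DHW12] called a curve *$c$-packed* if every ball of radius $r$ contains at most $cr$ of its length. They gave a $(1+\varepsilon)$-approximation for two such curves in $O(cn/\varepsilon+cn\log n)$ time. Bringmann and Künnemann [BK17] lowered the first term to $O(\frac{cn}{\sqrt\varepsilon}\log^2\frac1\varepsilon)$. Recently, Blank, Driemel, Har-Peled and Richter [BDHR26] gave bounds without the second term.

Three gaps remain. The weak variants still cost $cn/\varepsilon$, the strong variants carry factors of $\log\frac1\varepsilon$, and the linear bound requires both curves to be packed. This paper addresses all three.

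### 1.1. Related work

For general curves, Chan and Hair [CH26] shave almost two logarithms off quadratic time, and Huang, Wang and Zhang [HWZ26] give a constant-factor approximation in near-linear time. Blank [Bla26] studies curves of unequal complexity.

For packed curves, Bringmann [Bri14] proved that the exponent $1/2$ of $\varepsilon$ is conditionally optimal for the strong variants in dimension at least five. The case of one packed curve was studied in [HRW24, GMW24, CHHO25]. The best bound there is $O(\frac{cn}{\varepsilon}\log\frac n\varepsilon)$.

The decider of [BK17] propagates reachability through the free space of two separated one-dimensional curves, with a logarithmic overhead. Van der Horst et al. [HKOS25] compute the distance between such curves in linear time, but their propagation also has a logarithmic overhead.

### 1.2. Results and technical overview

**Main results.** Table 1 lists the running times. All algorithms are deterministic, and none needs to know $c$.

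| Variant | Both packed [BDHR26] | Both packed (Theorem 6.4) | One packed [HRW24, CHHO25] | One packed (Theorem 6.5) |
|---|---|---|---|---|
| Weak discrete | $cn/\varepsilon$ | $cn/\sqrt\varepsilon$ | | left open |
| Weak continuous | $cn/\varepsilon$ | $cn/\sqrt\varepsilon$ | | hard (Theorem 7.2) |
| Strong discrete | $\frac{cn}{\sqrt\varepsilon}\log\frac1\varepsilon$ | $cn/\sqrt\varepsilon$ | $\frac{cn}\varepsilon\log\frac n\varepsilon$ | $cn/\varepsilon$ |
| Strong continuous | $\frac{cn}{\sqrt\varepsilon}\log^2\frac1\varepsilon$ | $cn/\sqrt\varepsilon$ | $\frac{cn}\varepsilon\log\frac n\varepsilon$ | $cn/\varepsilon$ |

*Table 1: Asymptotic time for a $(1+\varepsilon)$-approximation.*

For unbalanced curves the gain is polynomial in the strong variants too. For example, if $m=1/\varepsilon=\sqrt n$, the time drops from $O(cn^{5/4}\log^2n)$ to $O(cn\log n)$.

**A constant factor.** Like [BDHR26], we cut the parametric space into rectangles in the manner of a well-separated pair decomposition [CK95]. With one packed curve, we show that the part of the decomposition above the scale of the answer has linear size (Section 3). That scale is unknown, and we reach it by selection in a heap. Section 4 then obtains a $17$-approximation in $O(cn)$ time.

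**The decider.** On two short subcurves, the squared distance is nearly of the form $a(x)+b(y)$. This is the key idea of [BK17]. Section 5 shows that connectivity and monotone reachability across such a block take linear time once the values of $a$ and $b$ are sorted. Section 6 sorts these values for all blocks together in linear time.

**Limits.** Section 7 gives the reductions from Orthogonal Vectors.

## 2. Preliminaries

Let $P$ and $Q$ be polygonal curves in $\mathbb R^d$ with $n\ge m\ge2$ vertices, where consecutive vertices are distinct. We parameterize them by arc length over $[0,L_P]$ and $[0,L_Q]$. We write $B(z,R)$ for a closed ball and $\operatorname{len}$ for arc length.

The *elevation* is $\gamma(x,y)=\|P(x)-Q(y)\|$. A *cell* is the product of the parameter intervals of two edges, and $\gamma$ is convex on each cell.

An *alignment* is a path from $(0,0)$ to $(L_P,L_Q)$ in $[0,L_P]\times[0,L_Q]$. A *discrete alignment* is a sequence of vertex pairs with the same endpoints, in which each index changes by at most one at a time. An alignment is *monotone* if neither coordinate ever decreases. Its *pass* is its largest elevation.

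The *strong* distances minimize the pass over monotone alignments, and the *weak* distances minimize it over all alignments. We write $\delta^*$ for the distance under discussion. By convexity, continuous alignments may be taken polygonal, and a discrete alignment interpolates to a continuous one with the same pass. So the weak continuous distance is the smallest of the four, and the strong discrete distance is the largest.

A *decider* with accuracy $\varepsilon\in(0,1)$ receives $\delta>0$ and correctly reports either $\delta^*>\delta$ or $\delta^*\le(1+\varepsilon)\delta$.

We work on a real RAM with square roots and do not use the floor function. Our bounds hide a factor linear in $d$.

## 3. Decomposing the parametric space

### 3.1. A tree that halves lengths

A *run* is a closed parameter interval whose ends are vertices, possibly the same vertex. A *link* is the open parameter interval of one edge.

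The root of the tree $T_P$ is the run $[0,L_P]$. To split a run of positive length, choose an edge of it that contains its midpoint. The three children are the run before this edge, the link of the edge, and the run after it. They partition their parent, and each child run has at most half its length. Links and single vertices are leaves. The tree $T_Q$ is defined likewise.

An exponential search from both ends finds the splitting edge in time logarithmic in the number of vertices on the smaller side. Both trees are therefore built in $O(n)$ time, as in [Fre75].

The *size* $\sigma(u)$ of a run is its length, and the size of a link is $0$. The *core* of a run is its first vertex, and the core of a link is its closed edge. Every point of $u$ is within $\sigma(u)$ of its core.

The *cut* $\mathcal C_P(s)$ consists of the maximal nodes of size at most $s$, which we call *pieces*. The pieces partition $[0,L_P]$ and alternate between runs and links.

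**Lemma 3.1.** *Let $s>0$ and $L=\operatorname{len}(P\cap B(z,R+2s))$. The closures of only $O(1+L/s)$ pieces of $\mathcal C_P(s)$ meet $B(z,R)$. If $P$ is $c$-packed, this is $O(c(1+R/s))$. The same holds for $Q$.*

*Proof.* Assume the cut is not just the root. A run $u$ of the cut, together with its sibling link, covers half of a parent that is longer than $s$. So $u$ extends into that link to an interval $J_u\supseteq u$ of length between $s/2$ and $s$. Each parameter lies in at most two such intervals. Hence at most $4L/s$ runs meet $B(z,R+s)$.

At most $L/s$ links of length at least $s$ meet $B(z,R)$. Every shorter link that meets this ball is followed by a run that meets $B(z,R+s)$. ∎

### 3.2. The pair tree

For $u\in T_P$ and $v\in T_Q$, let $\Delta(u,v)$ be the distance between their cores. The *key* of the pair is $\kappa(u,v)=\max(\sigma(u),\sigma(v))$. The pair is *final* if $\Delta\ge3\kappa$.

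The *pair tree* starts from the two roots. A non-final pair has three children, obtained by splitting its node of larger size. Keys never increase down the tree. Let $N(r)$ be the number of non-final pairs in the tree with key greater than $r$.

**Lemma 3.2.**

1. *If both curves are $c$-packed, then $N(0)=O(cn)$.*
2. *If one curve is $c$-packed and $\delta^*$ is a strong distance, then $N(\delta^*/18)=O(cn)$.*

*Proof.* Consider a pair $(u,v)$ in which $u$ is split, and put $s=\sigma(u)$. Then $\sigma(v)\le s$. The parent of $v$, if there is one, was split earlier and has size at least $s$. So $v$ or its parent belongs to $\mathcal C_Q(s)$. Also, the core of $v$ is within $3s$ of the core of $u$.

Let $B_u$ be the ball of radius $5\sigma(u)$ around the core of $u$. By Lemma 3.1, the number of pairs in which $u$ is split is
$$O\bigl(1+\operatorname{len}(Q\cap B_u)/\sigma(u)\bigr).\tag{3.1}$$
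This is $O(c)$ if $Q$ is $c$-packed. Together with the symmetric bound, it proves part 1.

For part 2, say $P$ is packed; the other case is symmetric. Put $r=\delta^*/18$. Each node of $T_Q$ is split $O(c)$ times, so it remains to sum (3.1) over the runs with $\sigma(u)>r$. Call an edge of $Q$ *long* if its length exceeds $4\delta^*$.

The long edges are $O(c)$-packed, by the following argument of [CHHO25]. Suppose a long edge meets $B(z,R)$. Its part $e$ inside $B(z,R+4\delta^*)$ has length at least $4\delta^*$. A monotone alignment of pass $\delta^*$ matches $e$ to a subcurve of $P$ inside $B(z,R+5\delta^*)$ of length at least $|e|-2\delta^*\ge|e|/2$. These subcurves do not overlap, so $\sum|e|\le2c(R+5\delta^*)$. If $R\ge\delta^*$, this is at most $12cR$. Otherwise there are at most $3c$ such edges, and each has length at most $2R$ in $B(z,R)$. Thus the long edges contribute $O(c)$ to each term (3.1).

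The other edges have total length at most $72nr$, and there are none if $r=0$. Fix a point $q$ and a scale $t=2^ir$. The runs of $T_P$ with size in $(t,2t]$ are disjoint. Those with $q\in B_u$ lie in $B(q,12t)$, so there are at most $12c$ of them. Summing over $i\ge0$ gives
$$\sum_{u:\ \sigma(u)>r,\ q\in B_u}\frac1{\sigma(u)}\le\frac{24c}{r}.$$
Integrating over all points $q$ on these edges bounds their total contribution by $O(cn)$. ∎

**Remark 3.3.** The shape of the trees matters. The trees in [BDHR26, Section 3] are balanced by number of vertices. On the real line, let $P$ have $n-1$ increasing vertices in $[0,4^{-n}]$ followed by the vertex $2$, where $n$ is a power of two. Let $Q$ have the vertices $2^{i-n}$ for $1\le i\le n$. Both curves are $2$-packed. The refinement described there pairs each of the $\log_2n$ nodes hanging off the path to the last leaf of $T_P$ with every leaf of $T_Q$. It thus creates at least $n\log_2n$ rectangles. We therefore do not use the size bound stated in that paper.

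## 4. A constant factor in linear time

### 4.1. Routes

Fix $r\ge0$, and truncate the pair tree by not splitting pairs with key at most $r$. The $2N(r)+1$ leaves partition the parametric space into *rectangles* $R=u\times v$. In the discrete setting we discard the rectangles that have a link as a side.

The *weight* of a rectangle is $w(R)=\max(0,\Delta-2\kappa)$. It is a lower bound for $\gamma$ on the closure of $R$. Since a leaf is final or has key at most $r$,
$$\kappa\le\max(r,w(R)).\tag{4.1}$$

The *atoms* of a curve are its vertices and links, in order. In the discrete setting they are only its vertices. A *step* changes a pair of atoms by moving to an adjacent atom in one coordinate. In the discrete setting it may move in both.

The graph $G_r$ joins two rectangles if a step leads from one to the other. For the strong variants we use only forward steps and direct the edges. The left-to-right order of the leaves is then a topological order.

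Any two nodes of a tree are nested or disjoint. So every edge of $G_r$ is realized by a step that starts or ends at a corner of one of its two rectangles. Hence $G_r$ has $O(N(r))$ edges. They are found in $O(n+N(r))$ time by radix sorting the corners by row and by column, as in [BDHR26].

A *route* is a walk in $G_r$ from the rectangle containing $(0,0)$ to the one containing $(L_P,L_Q)$. Its *cost* is its largest weight, except in the strong continuous case, where we also charge for moving backward along a link.

To define this charge, suppose the sides of $R$ are a link $e$ and a run $v$, in either order. Let $z(R)$ be the parameter of the point on the closure of $e$ nearest to the core of $v$. Put $z^\pm(R)=z(R)\pm\sigma(v)$. A *stretch* of a route is a maximal sequence of consecutive rectangles that have the same link as a side. If $R$ precedes $R'$ in a stretch and both have a run as their other side, they incur the *penalty*
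$$\bigl(z^-(R)-z^+(R')\bigr)/2.$$
In the strong continuous case, the cost is the maximum of all weights and penalties.

Let $W_r$ be the least cost of a route.

**Lemma 4.1.** *For every variant, $W_r\le\delta^*\le17\max(W_r,r)$.*

*Proof.* An optimal alignment gives a sequence of steps. If a continuous alignment passes directly between a pair of vertices and a pair of links, we insert an intermediate pair. We obtain a route, together with points of the alignment that lie, in order, in the closures of its rectangles. All its weights are therefore at most $\delta^*$.

If $(x,y)$ is the point for a rectangle $R=e\times v$ with $e$ a link and $v$ a run, then $P(x)$ is within $\delta^*+\sigma(v)$ of the core of $v$. Projection onto a segment does not increase distances, so $|x-z(R)|\le\delta^*+\sigma(v)$. For a later such rectangle $R'$ of the stretch, with point $(x',y')$, monotonicity gives
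$$z^-(R)-\delta^*\le x\le x'\le z^+(R')+\delta^*.$$
Links of $Q$ are symmetric. So all penalties are at most $\delta^*$, and $W_r\le\delta^*$.

For the other inequality, take an optimal route and put $\rho=\max(W_r,r)$. By (4.1), its rectangles have $\kappa\le\rho$ and $\Delta\le3\rho$. In the discrete setting all their vertex pairs have elevation at most $5\rho$. Walking through them gives an alignment of pass at most $5\rho$.

In the continuous setting we choose a *portal* on the common boundary of each two consecutive rectangles. Say the step between them is vertical. Then one of their $Q$-sides is a run. Name the rectangles $R=u\times v$ and $R'=u'\times v'$ so that $v$ is this run.

- If $u=u'$ is a link, choose the portal with $x=z(R)$.
- Otherwise $u$ is a run, or a link inside the run $u'$. So $u$ has length at most $\rho$, and we choose any point of the common boundary.

In both cases the portal has elevation at most $\Delta(u,v)+2\rho\le5\rho$. The same bound holds at $(0,0)$ and $(L_P,L_Q)$. Join consecutive points by segments. On the closure of each rectangle, $\gamma$ is within $2\rho$ of the convex function obtained by replacing runs with their cores. So this alignment has pass at most $9\rho$. This settles the weak variants.

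For the strong variants, we claim that $x$ never drops more than $4\rho$ below an earlier value. Each $P$-side on the route lies in a piece of $\mathcal C_P(\rho)$, and these pieces never move backward along a directed route. So any drop occurs within one piece.

If that piece is a run, the drop is at most $\rho$. If it is a link, the corresponding rectangles form one stretch. The alignment enters this stretch at the left end of the link and leaves at the right end. Its portals in between have the coordinates $z(R)$, in order. The penalties then bound the drop by $2W_r+2\rho\le4\rho$.

The same holds for $y$. Replacing each coordinate by its running maximum gives a monotone alignment of pass at most $17\rho$. ∎

### 4.2. The algorithm

**Lemma 4.2.** *The value $W_r$ can be computed in $O(n+N(r))$ time.*

*Proof.* For the weak variants this is a bottleneck path problem in an undirected graph, which takes linear time [Cam78].

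For the strong variants we compute, in topological order, the least cost $\operatorname{val}(R)$ of a route prefix that ends at $R$. If both sides of $R$ are runs, this is the larger of $w(R)$ and the least value of a predecessor. For the first rectangle it is $w(R)$. This settles the discrete case.

For links we use a deque, in the spirit of [BBLMM16]. Let $e$ be a link that is a side of $R$. To a prefix ending at $R$ we associate the pair $(g,M)$. Here $g$ is its cost, and $M$ is the largest $z^-$ in its current stretch along $e$. If both sides of a rectangle are links, we set $z^\pm=\pm\infty$.

For each link side $e$ of $R$ we keep the list of coordinatewise minimal pairs, ordered by increasing $g$ and hence by decreasing $M$. Its first pair gives $\operatorname{val}(R)$. At most one predecessor and at most one successor of $R$ have the side $e$. We take over the list of that predecessor, or an empty list, and update it as follows.

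1. Add $(g_0,-\infty)$, where $g_0$ is the least value of the other predecessors.
2. Raise each $g$ to at least $\phi(M)=\max\bigl(w(R),(M-z^+(R))/2\bigr)$.
3. Raise each $M$ to at least $z^-(R)$.

This accounts for all new penalties, because a rectangle with two link sides creates none.

Step 1 removes a suffix of the list and appends at most one pair. In step 2, $\phi(M)$ is nonincreasing along the list, so the pairs with $g\le\phi(M)$ form a prefix. Only the last of them can remain minimal, which is checked by comparing it with its successor. In step 3, the pairs with $M\le z^-(R)$ form a suffix, and only the first of them remains. Each update thus takes constant time plus the number of deleted pairs, and it inserts at most one pair. ∎

We also use heap selection [Fre93, KKZZ19]. In a max-heap-ordered tree of bounded degree, the $k$th largest key can be found in $O(k)$ time by exploring from the root. It applies to the tree of non-final pairs, whose nodes we generate on demand.

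**Theorem 4.3.** *Suppose that both curves are $c$-packed, or that one is $c$-packed and the variant is strong. Then a number $W$ with $W\le\delta^*\le17W$ can be computed in $O(cn)$ time.*

*Proof.* For $k=n,2n,4n,\dots$, let $r$ be the $k$th largest key of a non-final pair, or $0$ if there are fewer than $k$ such pairs. Then $N(r)<k$, so we find $r$ and $W_r$ in $O(k)$ time. If $W_r\ge r$, we return $W_r$, which is correct by Lemma 4.1.

Once $k>N(\delta^*/18)$, we have $18r\le\delta^*$. Then $W_r<r$ would give $r>0$ and $18r\le\delta^*\le17r$, a contradiction. By Lemma 3.2, the algorithm stops with $k=O(cn)$. ∎

## 5. Separable free spaces

A *profile* is a continuous function on an interval, together with *breakpoints* that include both ends, such that the function is monotone between consecutive breakpoints. On each of these subintervals, its values and sublevel sets must be computable in constant time. The profile is *presorted* if its breakpoints are also given in order of value.

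In this section, $a$ and $b$ are presorted profiles on $[0,X]$ and $[0,Y]$ with $k$ breakpoints in total. The *free* points are
$$F=\{(x,y):a(x)+b(y)\le0\}.$$
The breakpoints define the columns and rows of a grid. One column or row is *cheaper* than another if its value is smaller, with ties broken by position.

**Observation 5.1.** A grid edge with free ends is free. If two opposite corners of a grid square are free, then so is a third, since both diagonals have the same sum of values. Hence a walk on free grid points, with diagonal steps allowed, gives a path in $F$. The path is monotone if the walk is.

Conversely, move each coordinate that is not a breakpoint to the cheaper end of its subinterval. This motion stays in $F$, and it turns a path in $F$ into a walk on free grid points.

### 5.1. Connectivity

**Lemma 5.2.** *The free grid points on the boundary can be grouped by connected component of $F$ in $O(k)$ time.*

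*Proof.* Let $(\xi,0)$ be a free grid point on the bottom side. Let $[0,h]$ be the maximal range of rows in which column $\xi$ is free, and let $\upsilon$ be the cheapest of these rows. Consider three paths from $(\xi,0)$.

- The first goes straight up to the top side.
- The second goes up to row $\upsilon$, left to the nearest cheaper column, and down to the bottom side. If there is no cheaper column on the left, it follows row $\upsilon$ to the left side instead.
- The third does the same to the right.

For each of these paths that lies in $F$, we join its two ends by an edge. We treat the other three sides symmetrically.

As $a(\xi)$ decreases, $h$ grows. So one scan in sorted order finds all $h$ and $\upsilon$. A scan with a stack finds the nearest cheaper columns, and the maximum of $a$ on the way to each. The downward part of a path is automatically free, since it lies in a cheaper column. Each path is thus tested in constant time, and the graph is built in $O(k)$ time.

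It remains to show that this graph connects the boundary grid points of each component $C$. Let $I$ and $J$ be the ranges of columns and rows that contain grid points of $C$. Let $\xi^*\in I$ and $\upsilon^*\in J$ be the cheapest. Every row of $J$ has a free point in a column of $I$, so it is free in column $\xi^*$. The symmetric statement also holds. Hence $C$ contains the *cross* $(\{\xi^*\}\times J)\cup(I\times\{\upsilon^*\})$.

Let $(\xi,0)\in C$ be a grid point with $\xi\ne\xi^*$. Follow a free walk along grid edges from it toward the cross, until the walk first enters a column $\xi'$ cheaper than $\xi$. Then $\xi'$ is the nearest cheaper column on that side.

All rows visited so far were visited in columns no cheaper than $\xi$. They are therefore free in column $\xi$, and they lie in $[0,h]$. Each column between $\xi$ and $\xi'$ is free in one of these rows, and hence in row $\upsilon$. So the graph joins $(\xi,0)$ to $(\xi',0)$, and by induction to $(\xi^*,0)$.

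Thus, on each side that $C$ touches, all its grid points are connected to the end of the cross on that side. Ends on opposite sides are joined by a straight path. For adjacent sides, say bottom and left, consider the point $(\xi^*,0)$. It has $[0,h]=J$ and $\upsilon=\upsilon^*$, and there is no cheaper column to its left. Its second path lies in the cross and ends at $(0,\upsilon^*)$. ∎

### 5.2. Monotone reachability

A *trap* of a free starting point $(x_0,y_0)$ is a grid point $(\xi,\upsilon)$ with $\xi>x_0$ and $\upsilon>y_0$ such that both $\{\xi\}\times[y_0,\upsilon]$ and $[x_0,\xi]\times\{\upsilon\}$ avoid $F$. A trap of a target point is defined with both directions reversed.

For the two corners of a discrete grid, the following criterion is folklore. Its proof uses the greedy walk along prefix minima of [BK17, HKOS25]; see also [BW09]. What we need is that each trap condition concerns only one endpoint.

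**Lemma 5.3.** *Let $s=(x_0,y_0)$ be a free point on the bottom or left side. Let $t=(x_1,y_1)\ge s$ be a free point on the top or right side. There is a monotone path in $F$ from $s$ to $t$ if and only if neither point has a trap and*
$$\max_{[x_0,x_1]}a+\min_{[y_0,y_1]}b\le0,\qquad \min_{[x_0,x_1]}a+\max_{[y_0,y_1]}b\le0.\tag{5.1}$$
*If $s$ and $t$ are grid points, the path can be chosen along grid edges.*

*Proof.* A path meets every vertical and every horizontal line between its ends, which gives (5.1). A trap of $s$ confines monotone paths from $s$ to $[x_0,\xi)\times[y_0,\upsilon)$, which misses the top and right sides. Traps of $t$ are symmetric.

For the converse, call $x_0$, $x_1$ and the breakpoints between them *stops*, and do the same for $y$. Let $x^*$ and $y^*$ be stops that minimize $a$ and $b$. By (5.1), the horizontal and vertical segments through $(x^*,y^*)$ are free within the box spanned by $s$ and $t$. By symmetry, it suffices to reach one of them from $s$, at a point $(x,y)\le(x^*,y^*)$.

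Consider the pairs of stops $(x,y)\le(x^*,y^*)$ that are reachable by axis-parallel moves between stops and satisfy
$$a(x)=\min_{[x_0,x]}a,\qquad b(y)=\min_{[y_0,y]}b.$$
The point $s$ is one of them. Take a maximal one, and suppose that $x<x^*$ and $y<y^*$.

Let $x'\le x^*$ be the first stop after $x$ with $a(x')\le a(x)$, and define $y'$ likewise. By maximality, the segment from $(x,y)$ to $(x',y)$ is not free. So a breakpoint $\xi\in(x,x')$ has $a(\xi)+b(y)>0$. Similarly, a breakpoint $\upsilon\in(y,y')$ has $a(x)+b(\upsilon)>0$. But $a(x)=\min_{[x_0,\xi]}a$ and $b(y)=\min_{[y_0,\upsilon]}b$. Hence $(\xi,\upsilon)$ is a trap of $s$, a contradiction. ∎

**Lemma 5.4.** *Suppose $O(k)$ free entry points are given in order along the bottom and left sides. The points of the top and right sides that are reachable from them by monotone paths in $F$ can be computed in $O(k)$ time, as sorted lists of closed intervals.*

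*Proof.* We first find the trapped points of the bottom side. Let $\xi_0<\xi_1<\cdots$ be the breakpoints of $a$. Let $\omega_l$ be the largest $b(\upsilon)$ over the breakpoints $\upsilon$ for which $\{\xi_l\}\times[0,\upsilon]$ avoids $F$. An empty maximum is $-\infty$. The range of such $\upsilon$ grows with $a(\xi_l)$, so one scan in sorted order finds all $\omega_l$.

A free point $(x,0)$ with $x\in[\xi_{i-1},\xi_i]$ has a trap exactly when $\omega_l+\min_{[x,\xi_l]}a>0$ for some $l\ge i$. Equivalently, $\Omega_i+a(x)>0$, where
$$\Omega_i=\max\Bigl\{\omega_l:\ l\ge i,\ \omega_l+\min_{[\xi_i,\xi_l]}a>0\Bigr\}.$$
We compute these values from right to left. Put $z=\max(\omega_i,\Omega_{i+1})$. Then $\Omega_i=z$ if $z+a(\xi_i)>0$, and $\Omega_i=-\infty$ otherwise.

The free untrapped points of each subinterval thus form a closed interval, and we find all these intervals in $O(k)$ time. The other three sides are symmetric. Discard all trapped entries.

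For an entry $(x,0)$, the targets $(x',Y)$ with $x'\ge x$ that satisfy (5.1) form a possibly empty interval. It begins at the first $x'\ge x$ with $a(x')\le-\min\{-\!\min b,\,\cdot\}$-free threshold $-\max b$, that is, with $a(x')+\max b\le0$. It ends at the last $x'$ such that $a+\min b\le0$ throughout $[x,x']$. Both ends are nondecreasing in $x$.

The targets $(X,y)$ that satisfy (5.1) also form an interval. It begins at the first $y$ with $b(y)+\max_{[x,X]}a\le0$. It ends at the last $y$ such that $b+\min_{[x,X]}a\le0$ throughout $[0,y]$. Both ends are nonincreasing in $x$.

Four pointers, each moving in one direction, therefore find all these intervals in sorted order. Entries on the left side are symmetric. We take the union of the intervals and intersect it with the free untrapped targets. By Lemma 5.3, this is the reachable set. ∎

## 6. The $(1+\varepsilon)$-approximation

### 6.1. Blocks

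Let both curves be $c$-packed, and scale them so that the decider's threshold is $\delta=1$. Put
$$\mu=\min\bigl(1,\sqrt{\varepsilon n/m}\bigr),\qquad\lambda=\varepsilon/\mu,\qquad T=\frac{cn}\mu+\frac{cm}\lambda.$$
Then $\lambda\le\mu\le1$ and $T=O(cn+c\sqrt{nm/\varepsilon})$.

**Lemma 6.1.** *In $O(T)$ time one can list pairs $(u,v)\in\mathcal C_P(\lambda)\times\mathcal C_Q(\mu)$ with $\Delta(u,v)\le3$, including every pair whose closure contains a point of elevation at most $1$. Each run of $P$ occurs in $O(c/\mu)$ listed pairs, and each run of $Q$ in $O(c/\lambda)$. The total number of vertices over all listed pairs is $O(T)$.*

*Proof.* Start from the two roots. Discard a pair if $\Delta(u,v)>1+\sigma(u)+\sigma(v)$, since then $\gamma>1$ on its closure. Otherwise, list it if both nodes are pieces of their cuts. If they are not, split the largest of its nodes that is not a piece, and recurse.

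Suppose $u$ is split in $(u,v)$, and put $t=\max(\sigma(u),\mu)$. Then $\sigma(v)\le t$, and the parent of $v$, if any, has size at least $t$. So $v$ or its parent is a piece of $\mathcal C_Q(t)$ within distance $1+2t$ of the core of $u$. By Lemma 3.1, $u$ is split $O(c/\mu)$ times. Likewise, each node of $T_Q$ is split $O(c/\lambda)$ times. The recursion thus has size $O(T)$.

The bounds for runs follow from Lemma 3.1 with $R=3$. They imply the last claim, since a link has only two vertices. ∎

**Lemma 6.2.** *In $O(T)$ total time one can compute, for every listed pair of runs, presorted profiles $a$ and $b$ with*
$$\gamma(x,y)^2-1-6\varepsilon\le a(x)+b(y)\le\gamma(x,y)^2-1.\tag{6.1}$$
*The breakpoints are the vertices and at most one further point per edge. The sublevel sets on each edge are intervals. In the discrete setting only the vertices are breakpoints, and (6.1) is asserted only for vertex pairs.*

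*Proof.* Let $p$ and $q$ be the cores of the two runs. Define
$$\alpha(x)=\|P(x)-q\|^2-\|p-q\|^2,\qquad\beta(y)=\|Q(y)-p\|^2-\|p-q\|^2.$$
Then
$$\gamma(x,y)^2=\|p-q\|^2+\alpha(x)+\beta(y)-2\langle P(x)-p,\ Q(y)-q\rangle,$$
and the last term has absolute value at most $2\lambda\mu=2\varepsilon$.

The function $\alpha$ is a strictly convex quadratic on each edge. Take the vertices and the minimizer on each edge as breakpoints, and round the values there down to multiples of $\varepsilon$. Between consecutive breakpoints, let $a$ be the affine function of $\alpha$ that takes the rounded values at both ends. Then $\alpha-\varepsilon\le a\le\alpha$. On each edge, $a$ is first nonincreasing and then nondecreasing. In the discrete setting, round only at the vertices and interpolate linearly.

Round $\beta$ in the same way, and add $\|p-q\|^2-1-2\varepsilon$ to obtain $b$. This gives (6.1).

The rounding needs no floor function. Fix a run of $P$ and one of its vertices or edges. The number to be rounded is the minimum of $\|P(x)-p\|^2+2\langle p-q,P(x)-p\rangle$ over that vertex or edge. It has absolute value at most $7\lambda$, and it is $2\lambda$-Lipschitz in $q$. Visit the partner runs in order along $Q$. Find each rounded value by moving from the previous one, initially $0$, in steps of $\varepsilon$.

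The cores of these partners lie in $B(p,3)$. The subcurve between two consecutive cores either stays in $B(p,6)$ or has length at least $6$ inside that ball. So the distances between consecutive cores sum to at most $6c$. The work per vertex or edge is therefore $O(c/\mu+c\lambda/\varepsilon)=O(c/\mu)$. For $Q$ it is $O(c/\lambda)$.

In units of $\varepsilon$, the rounded values are integers of magnitude $O(1/\lambda)=O(T)$. A single bucket sort presorts all profiles. ∎

### 6.2. The decider

**Lemma 6.3.** *For two $c$-packed curves, each of the four variants has a decider that runs in $O(cn+c\sqrt{nm/\varepsilon})$ time.*

*Proof.* We achieve accuracy $3\varepsilon$, which suffices after rescaling $\varepsilon$. By (6.1), the set $\{a+b\le0\}$ contains all points of its pair with $\gamma\le1$, and only points with $\gamma\le1+3\varepsilon$. Below, the boundaries of neighboring blocks are matched by radix sort. We reject at once if $\gamma>1$ at $(0,0)$ or at $(L_P,L_Q)$.

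*Discrete variants.* The *blocks* are the listed pairs of runs. Call a vertex pair free if it lies in a block and has $a+b\le0$ there. It suffices to decide whether some alignment, monotone in the strong case, uses only free pairs.

A step between blocks joins two boundary points, and there are $O(T)$ such steps. Blocks with a single row or column are searched directly. For the weak variant, combine these steps with the components from Lemma 5.2 and run a graph search. For the strong variant, process the blocks in lexicographic order using Lemma 5.4. The entries of a block are the starting point, if it lies there, and the free points that are one forward step from a reached point of an earlier block. By Observation 5.1 and Lemma 5.3, paths and discrete walks connect the same grid points.

*Continuous variants.* There are now two kinds of blocks $R$, each with a free set $F_R$. The closure of a listed pair of runs of positive length is a block with $F_R=\{a+b\le0\}$. Each cell of a listed pair with a link side is a block with the convex set $F_R=\{\gamma\le1\}$. There are $O(T)$ such cells, and each is handled in constant time [AG95].

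A *door* is a side of a cell that lies on the boundary of a block. Each $F_R$ meets each of its doors in an interval, and $\gamma$ is convex along a door. The *first door* is the bottom side of the first cell. The *last door* is the top side of the last cell.

An alignment of pass at most $1$ can be divided into parts that lie in the sets $F_R$, with consecutive parts meeting on a common door. At a corner we insert a one-point part if necessary. If the alignment is monotone, each part starts on a bottom or left door and ends on a top or right door.

For the weak variant, build a graph on the doors and the boundary components of the sets $F_R$. Join each component to the doors of its block that it meets. By Observation 5.1, a component of a separable block that meets a door contains a grid point of that door. So Lemma 5.2 builds the graph in $O(T)$ time. Accept if the first and last doors are connected. An alignment of pass at most $1$ forces acceptance. Conversely, convexity along doors turns a path in the graph into an alignment of pass at most $1+3\varepsilon$.

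For the strong variant, keep at most one *mark* per door. Initially, mark $(0,0)$ on the first door. Process the listed pairs in lexicographic order, and the blocks within a pair in their natural order. On each marked bottom or left door of $R$, take as an entry the first point of $F_R$ at or after the mark, if there is one. On each top or right door, mark the first point that is reachable in $F_R$ from an entry. By Lemma 5.4, this takes $O(T)$ time in total. Accept if the last door is marked.

By induction and convexity along doors, every mark is reachable by a monotone path of pass at most $1+3\varepsilon$. So acceptance is correct. Conversely, follow a monotone alignment of pass at most $1$. Suppose it enters $R$ at a point $z$ that lies at or after the mark of its door. Then that door has an entry at or before $z$, and the segment from this entry to $z$ lies in $F_R$. So the point where the alignment leaves $R$ is reachable, and it lies at or after the mark of its own door. By induction, the last door is marked. ∎

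### 6.3. The search

We refine the accuracy geometrically during the search, as in [BDHR26, Section 6].

**Theorem 6.4.** *Let $P$ and $Q$ be $c$-packed curves with $n\ge m$ vertices, and let $\varepsilon\in(0,1)$. Each of the four Fréchet distances can be $(1+\varepsilon)$-approximated in time*
$$O\Bigl(c\sqrt{nm/\varepsilon}+cn\log\bigl(2\min(n/m,1/\varepsilon)\bigr)\Bigr).$$
*In particular, the time is $O(cn/\sqrt\varepsilon)$.*

*Proof.* Compute $W$ by Theorem 4.3. If $W=0$, then $\delta^*=0$. Otherwise, maintain an interval $[\ell,(1+\tau)\ell]$ that contains $\delta^*$, starting with $\ell=W$ and $\tau=16$.

While $\tau>\varepsilon$, call the decider at $\delta=(1+\tau/3)\ell$ with accuracy $\tau/(3+\tau)\ge\tau/19$. It reports either $\delta^*\le(1+2\tau/3)\ell$ or $\delta^*>\delta$. In the second case replace $\ell$ by $\delta$. In both cases we may replace $\tau$ by $2\tau/3$.

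A call with $\tau\le m/n$ costs $O(c\sqrt{nm/\tau})$. These costs form a geometric series with sum $O(c\sqrt{nm/\varepsilon})$. There are $O(\log(2\min(n/m,1/\varepsilon)))$ other calls, and each costs $O(cn)$. ∎

**Theorem 6.5.** *If at least one of $P$ and $Q$ is $c$-packed, then their strong continuous and strong discrete Fréchet distances can be $(1+\varepsilon)$-approximated in $O(cn/\varepsilon)$ time.*

*Proof.* Use Theorem 4.3 and the same search. It suffices to have a decider that takes $O(cn/\varepsilon)$ time whenever $\delta\ge\delta^*/17$.

For the continuous distance, [CHHO25] gives a decider with running time $O(c(1+\delta^*/\delta)n/\varepsilon)$. It needs to know neither $c$ nor which curve is packed.

For the discrete distance we use the usual simplification argument; compare [HRW24]. Say $P$ is packed. Replace each run of $\mathcal C_P(\varepsilon\delta/2)$ by its first vertex, which changes the distance by at most $\varepsilon\delta/2$. By Lemma 3.1, each vertex of $Q$ is within $(1+\varepsilon/2)\delta$ of $O(c/\varepsilon)$ remaining vertices. Exploring the reachable pairs row by row at this threshold takes $O(cn/\varepsilon)$ time. If we do not know which curve is packed, we run both versions in parallel. ∎

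## 7. Lower bounds

In the *Orthogonal Vectors* problem we are given $\mathbf u_1,\dots,\mathbf u_K,\mathbf v_1,\dots,\mathbf v_K\in\{0,1\}^D$. The question is whether $\langle\mathbf u_i,\mathbf v_j\rangle=0$ for some $i,j$. The hypothesis we use is that this cannot be decided in $K^{2-\eta}D^{O(1)}$ time for any $\eta>0$.

The frame of the next construction and the use of orthogonal circles adapt ideas of [Bri14]. Hardness of the weak variants for general curves is due to [BOS19]. We give one instance that serves all four variants.

**Lemma 7.1.** *Let $H=D+4$. One can construct curves in $\mathbb R^4$ with $O(KD)$ vertices and coordinates of magnitude $O(H)$ that have the following property. All four squared distances are at most $4H^2+1$ if there is an orthogonal pair, and at least $4H^2+2$ otherwise.*

*Proof.* Extend the vectors by zeros to the indices $k=-1,\dots,D+2$. Let $A_i$ and $B_j$ be the planar curves with vertices $(k,-\mathbf u_{i,k})$ and $(k,\mathbf v_{j,k})$, respectively. They all run from $z_0=(-1,0)$ to $z_1=(D+2,0)$, and their union has diameter at most $H$.

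Write points of $\mathbb R^4$ as $(x,h;z)$ with $z\in\mathbb R^2$, and put
$$s=(0,H;z_0),\quad g_-=(-3H,0;z_0),\quad g_+=(3H,0;z_1),\quad o_-=(-H,0;z_0),\quad o_+=(H,0;z_1).$$
The curve $P$ visits $s$, $g_-$, its *body*, $g_+$ and $s$, in this order. The body has $x=h=0$ and traces each $A_i$ forward and then backward, except that $A_K$ is traced only forward. For each $j$ in turn, $Q$ goes from $o_-$ through $(0,2H;B_j)$ to $o_+$ and returns the same way.

Suppose that $\mathbf u_i\perp\mathbf v_j$. While $P$ waits at $s$, move $Q$ to the copy of $o_-$ before $B_j$. Move $P$ to the start of $A_i$, and then move $Q$ to the start of $B_j$. Traverse $A_i$ and $B_j$ in lockstep. Move $Q$ to $o_+$, finish $P$, and finish $Q$. This monotone discrete alignment has squared pass at most $4H^2+1$.

Conversely, take any continuous alignment with squared pass below $4H^2+2$. During some time interval, $P$ moves from $g_-$ to $g_+$ while staying between them, so it has $h=0$. The $x$-coordinate of $Q$ is negative at the start of this interval and positive at its end. So in some subinterval, $Q$ traverses the part $1\le k\le D$ of a copy of some $B_j$ without leaving that part.

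Throughout this subinterval the two $z$-components are at distance less than $\sqrt2$. Hence $P$ avoids $z_0$ and $z_1$, and it stays in one copy of some $A_i$. If $\mathbf u_{i,k}=\mathbf v_{j,k}=1$, then the point $(k,1)$ of $B_j$ is at distance at least $\sqrt2$ from all of $A_i$. Therefore $\mathbf u_i\perp\mathbf v_j$. ∎

**Theorem 7.2.** *Assume the Orthogonal Vectors hypothesis, and let $\eta>0$. No $(1+\varepsilon)$-approximation algorithm has any of the following running times.*

1. *$c^{O(1)}n^{1+o(1)}/\varepsilon^{1/2-\eta}$, for any of the four variants, on two $c$-packed curves in $\mathbb R^8$.*
2. *$(cd)^{O(1)}n^{1+o(1)}/\varepsilon^{1-\eta}$, for any of the four variants, when one curve is $c$-packed.*
3. *$(cd/\varepsilon)^{O(1)}n^{2-\eta}$, for the weak continuous variant, when one curve is $c$-packed.*

*Proof.* For $\theta\le1/(2n)$, *lift* a curve by appending the coordinates $(\sqrt{1-i^2\theta^2},\,i\theta)$ to its $i$th vertex. The appended part moves by at most $2\theta$ per edge, so its squared norm stays in $[1-\theta^2,1]$. The last coordinate grows by $\theta$ along each edge. Hence, if the original edges have length at most $L\theta$, the lifted curve is $2(L+2)$-packed.

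*Part 1.* Take $\theta=1/(2n)$. Scale the curves of Lemma 7.1 by $2\theta$, and lift them using two disjoint pairs of coordinates. Both become $O(D)$-packed. The squared distance is at most $2+4\theta^2(4H^2+1)=O(1)$ if there is an orthogonal pair. Otherwise it exceeds this bound by at least $2\theta^2$. So $\varepsilon=\Theta(1/n^2)$ distinguishes the cases, and $n=O(KD)$.

For the other two parts, pad the vectors to dimension $3D$ so that each has exactly $D$ ones and all products $\langle\mathbf u_i,\mathbf v_j\rangle$ are unchanged. Then normalize them to unit length. Each of these products is now either $0$ or at least $1/D$.

*Part 2.* Use the frame of Lemma 7.1 with $H=1$ and $z\in\mathbb R^{3D}$. Replace $A_i$ by the single point $-\theta\mathbf u_i$ and $B_j$ by the single point $\mathbf v_j$, where $\theta=1/(2nD)$ and $n=O(K)$. The points $s$ and $o_\pm$ get $z=0$. The points $g_-$ and $g_+$ get $z=-\theta\mathbf u_1$ and $z=-\theta\mathbf u_K$.

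If there is an orthogonal pair, the same traversal has squared pass at most $5+\theta^2$. Otherwise, any alignment of pass below $3$ has $Q$ at some $(0,2;\mathbf v_j)$ while $P$ is between $g_-$ and $g_+$. At that moment $P$ has $h=0$, and its $z$-component is $-\theta$ times a convex combination of the $\mathbf u_i$. The squared elevation is then at least $5+2\theta/D$.

Now lift only $P$. All but four of its edges have length at most $2\theta$, so it becomes $O(1)$-packed. The gap between the squared distances remains at least $2\theta/D-2\theta^2\ge\theta/D$. So $\varepsilon=\Theta(1/(nD^2))$ distinguishes the cases.

*Part 3.* Let $P$ visit $(8i;\mathbf u_i)$ and $(8i+4;\mathbf u_i)$ for $i=1,\dots,K$. This curve is $O(1)$-packed. Let $Q$ visit $(8;\mathbf v_j)$ and $(8K+4;\mathbf v_j)$ for $j=1,\dots,K$.

If $\mathbf u_i\perp\mathbf v_j$, then the point $(8i+2;\mathbf v_j)$ of $Q$ has squared distance at least $2$ from all of $P$. If there is no orthogonal pair, keep the two first coordinates equal. By convexity, this alignment has squared pass at most $2-2/D$. So $\varepsilon=\Theta(1/D)$ distinguishes the cases.

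In each part, the stated running time would solve Orthogonal Vectors in $K^{2-\Omega(\eta)}D^{O(1)}$ time. ∎

## 8. Conclusions

For two packed curves, all four Fréchet distances can be approximated in $O(cn/\sqrt\varepsilon)$ time. For the strong distances, one packed curve suffices for linear time.

We do not know whether the weak discrete distance can be approximated in linear time with one packed curve. We also do not know whether the factor $\log(2n/m)$ is needed for unbalanced curves. Our lower bounds do not cover two packed curves in very low dimension, and parts 2 and 3 of Theorem 7.2 require the dimension to grow.
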